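# Genus minimizers in lens spaces at the edge of the Berge range

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Berge conjecture and its analogue for $S^1\times S^2$ would both follow if a knot of rational genus less than $1/2$ in a lens space were determined by its homology class. We show that this threshold cannot be moved. There are classes of minimal rational genus exactly $1/2$ that contain infinitely many genus minimizers. For infinitely many $p$, some generator of the homology of a lens space of order $p$ has minimal genus $p/2+1$ and infinitely many minimizers. At genus $p/2+2$, infinitely many of the minimizers can be fibered. All these knots are band sums of two Seifert fibers.

## 1. Introduction

A knot in a lens space is *simple* if it is the union of two arcs, one in each meridian disk of a standard genus one Heegaard diagram. Each homology class contains one simple knot. Berge [Be] conjectured that a knot in a lens space with a longitudinal $S^3$ surgery is simple. Greene [Gr] and Baker–Buck–Lecuona [BBL] conjectured the same with $S^1\times S^2$ in place of $S^3$.

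Both conjectures concern knots of small genus. A knot of genus $g$ in a lens space of order $p$ with an $S^3$ surgery has $2g-1<p$ [Gr]. A knot of order $n$ with a longitudinal $S^1\times S^2$ surgery bounds a planar surface with $n$ boundary components [BBL, GLL]. In both cases the rational genus is less than $1/2$.

Ni and Wu [NW] proved that simple knots minimize rational genus in their homology classes, and Rasmussen [Ra] asked whether they are the only minimizers. Greene and Ni [GN] showed that in general they are not. They suggested that uniqueness might still hold below $1/2$, which would prove both conjectures at once.

We prove neither conjecture here, and we do not prove uniqueness below $1/2$. We show instead that this approach has no room to spare: even finiteness fails as soon as the threshold is reached.

### 1.1. Minimizers at the threshold

**Theorem 1.1.** *Each lens space $L(p,q)$ below has a homology class containing infinitely many genus minimizers, with pairwise distinct Alexander polynomials, of the kind described.*

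1. *Let $p=n^2$ and $q=(n-1)^2/2$, where $n\equiv1\pmod 4$ and $n\ge5$. The class has order $n$. The minimizers bound genus one surfaces with $n$ boundary components, so their rational genus is exactly $1/2$.*
2. *Let $p=2u^2-4u-2$ and $q=u^2-3u-1$, where $u\ge5$ is odd. The class is a generator, and the minimizers have genus $p/2+1$.*
3. *Let $p=24u^2+4u-2$ and $q=12u^2-4u-3$, where $u\ge1$. The class is a generator, and the minimizers are fibered of genus $p/2+2$.*
4. *Let $p=86u^2-37u+4$ and $q=43u^2-40u+7$, where $u\ge1$. The class is a generator. The minimizers are fibered with $2g-1=p+15u-3<p+2\sqrt p$, and each has a longitudinal surgery to an integer homology sphere.*

The first members of these families are $L(25,8)$, $L(28,9)$, $L(26,5)$ and $L(53,10)$.

Below $1/2$ every knot is Floer simple (Theorem 1.4). So only finitely many Alexander polynomials occur in that range in a given lens space, and every knot in that range that generates homology is fibered. Part (1) shows that the finiteness statement fails at $1/2$ itself. It does so for a class of order $n$ in a lens space of order $n^2$, exactly as in [BBL], with the sphere replaced by a torus.

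For generators the range is $g\le p/2$. Part (2) shows that both statements fail at the next integer, since almost all of those minimizers are not fibered. Parts (3) and (4) show that requiring a fibration, or a homology sphere surgery, does not restore finiteness.

### 1.2. The general statement

Let $p$ and $q$ be coprime integers with $p>2q>0$. Put
$$\ell=p-2q,\qquad \delta=\gcd(p,\ell+1),\qquad n=p/\delta,\qquad N=(\ell+1)/\delta .$$
Then $n>N$ and $\gcd(n,N)=1$. Let $C\subset\mathbb R^2$ be the closed cone spanned by $(0,1)$ and $(\ell,q)$. The linear function
$$\varphi(y,z)=2Nz-(n-N)y$$
takes the values $2N$ and $n$ on these two vectors. Define
$$X=\min\{\varphi(v): v\in C\cap\mathbb Z^2,\ v\ne0\},\qquad d=\operatorname{dist}(n,N\mathbb Z).$$

**Theorem 1.2.** *Suppose that $X\le d$. Then $L(p,q)$ contains homologous knots $K_k$, $k\in\mathbb Z$, of order $n$, with the following properties.*

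1. *Each $K_k$ is a genus minimizer, of rational genus $(n+N-2X)/2n$.*
2. *Each Alexander polynomial occurs for only finitely many $k$.*
3. *If $X=d$, then only finitely many $K_k$ are fibered. If $X<d$ and $\delta=1$, then every $K_k$ is fibered.*

**Question 1.3.** Are the knots $K_k$ hyperbolic for large $k$? Can a generator with minimal genus $(p+1)/2$ contain infinitely many minimizers?

### 1.3. Earlier work

The closest results are those of Greene and Ni [GN]. They found a non-simple minimizer of order two and rational genus $1/2$ in $L(8,1)$, further examples of larger rational genus, and infinite families in classes of order two and large rational genus. Their infinite families come from Osoinach's annulus twist [Os], which we also use.

On the positive side, Baker [Ba] showed that a knot of rational genus less than $1/4$, whose minimal surface has connected boundary, is $1$-bridge. The two conjectures are known for tunnel number one [LMP]. Berge's is known in genus at most five [SS], and the one for $S^1\times S^2$ is known in order at most five [BS]. Simple knots with planar surfaces are classified in [GLL].

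Cutting a fiber surface along an arc is studied in [BIRS]. Here we cut along $X$ consecutive translates of an arc, and the integer $X$ is the time at which the arc first returns to itself.

### 1.4. Basic definitions and some notation

Lens spaces are taken up to homeomorphism, without orientation. Let $K$ be a knot of order $n$ in a rational homology sphere, with exterior $M$. A *rational Seifert surface* is a connected oriented surface $F\subset M$ whose boundary consists of coherently oriented essential curves. It meets the meridian $n$ times. The *rational genus* of $K$ is the minimum of $\max(0,-\chi(F))/2n$. A *genus minimizer* is a knot of least rational genus in its homology class.

A knot in an L-space $Z$ is *Floer simple* if $\widehat{HFK}(Z,K)$ has rank $|H_1(Z)|$. This is the least possible rank.

**Theorem 1.4** (Ni–Wu [NW], extending [He, Ra]). *Let $K$ be a knot in an L-space. If its rational genus is less than $1/2$, then it is Floer simple. If it is Floer simple, then it is a genus minimizer.*

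We use three other standard facts.

- If $M$ is irreducible and $\widehat{HFK}$ has rank one in its top Alexander grading, then $K$ is fibered [Ni, Ju]; see [NW] for the rational setting.
- Three surgeries on a knot in $M$, with slopes pairwise at distance one, give an exact triangle of the groups $\widehat{HFK}$ [OS, GW].
- The Milnor torsion $\tau(M)=\Delta_K(t)/(t-1)$ is defined up to $\pm t^j$, and $\deg\tau(M)\le-\chi(F)$ for every rational Seifert surface $F$ [Mc]. For a fibration with connected fiber $S$ and boundary, the torsion is the characteristic polynomial of the monodromy divided by $t-1$, and has degree $-\chi(S)$.

Here the degree of a rational function is its degree at $\infty$ minus its order at $0$.

## 2. Band sums of two Seifert fibers

### 2.1. Three lens spaces

Let $B$ be a pair of pants with oriented boundary curves $s_1,s_2,s_3$. Let $T_i=s_i\times S^1$ be the boundary tori of $B\times S^1$, and let $h$ be the class of the circle fiber. Thus $s_1+s_2+s_3=0$ in homology.

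Fill $T_1$ along $\mu_1=s_1$ and $T_2$ along $\mu_2=\ell s_2+qh$. Call the cores $J_1$ and $J_2$, oriented to link $\mu_1$ and $\mu_2$ positively. Then fill $T_3$ along one of
$$s_3,\qquad s_3+h,\qquad 2s_3+h .$$
Call the results $L_0$, $L_1$ and $L$.

After $T_1$ is filled we have a thickened torus in which $s_3=-s_2$. So $L_0$ and $L_1$ are lens spaces, possibly $S^3$, of orders $q$ and $p-q$. Since $\mu_2=ps_2+q(h-2s_2)$, we have $L=L(p,q)$.

Let $Y_0$, $Y_1$ and $Y$ be the exteriors of $J_1\cup J_2$ in these three manifolds. Each carries a unique primitive cohomology class $\varphi$ with $\varphi(\mu_1)=\varphi(\mu_2)>0$.

On $Y_0$ the pair $(\varphi(\mu_1),\varphi(h))$ is a positive multiple of $(q,\ell+1)$. On $Y_1$ it is a positive multiple of $(p-q,\ell+1)$. On $Y$ we have
$$\varphi(\mu_1)=\varphi(\mu_2)=n,\qquad \varphi(h)=2N,\qquad \varphi(s_2)=N-n .$$
Identifying $(y,z)$ with $ys_2+zh$ recovers the function $\varphi$ of §1.2. The cone $C$ is then spanned by $h$ and $\mu_2$.

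### 2.2. A flow

The following applies to each of $Y_0$, $Y_1$ and $Y$. Fix an embedded arc $b\subset B$ from $s_1$ to $s_2$. Fix collars $T_i\times[0,1]$ of $T_1$ and $T_2$, with the boundary at parameter $1$, in which $b$ is radial. We regard $b$ as lying in $B\times\{\mathrm{pt}\}$.

Since $\varphi(h)>0$, the class $\varphi$ is represented by a fibration $\theta$ over $\mathbb R/\mathbb Z$ transverse to the Seifert fibers. Choose $\theta$ to vanish on $b$, to be linear on the tori of each collar, and to be independent of the collar parameter. Its fiber $S=\theta^{-1}(0)$ is connected.

In $Y_0$ and $Y_1$ the fiber is an annulus. In $Y$ it is a $2N$-fold cover of an annulus with one cone point of order two, so $\chi(S)=-N$.

Define a flow $\Phi_r$, $r\in\mathbb R$, as follows. Outside the collars it runs along the Seifert fibers. On $T_i\times\{s\}$ it is the linear flow in the direction
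$$\sigma_s=(1-s)h+s\mu_i ,$$
smoothed near $s=0$. Normalize it so that $\theta$ increases at unit speed. On the boundary its orbits are meridians. Let $\Psi=\Phi_1|_S$ be the monodromy.

**Lemma 2.1.** *In $Y$, let $0<j<\min(n,2N)$. The points of $\Psi^j(b)\cap b$ are transverse and all have the same sign. They correspond bijectively to the lattice points $v\in C$ with $\varphi(v)=j$.*

*Proof.* Outside the collars, the orbit of a point of $b$ first returns to $b$ at time $2N$.

In a collar, $b$ meets each torus in one point. On $T_i\times\{s\}$ this point returns to itself at time $j$ exactly when $j\sigma_s/\varphi(\sigma_s)$ is a lattice point. As $s$ increases, this vector moves monotonically along the segment $\{\varphi=j\}$ in the cone spanned by $h$ and $\mu_i$. Each lattice point on the segment therefore gives one transverse intersection, and the signs within a collar agree.

For $i=1$ the vectors $h$ and $\mu_1$ form a basis. Every nonzero lattice point of that cone has $\varphi\ge\min(n,2N)$, so this collar contributes nothing. For $i=2$ the cone is $C$. ∎

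### 2.3. The knots and their surfaces

Let $a\subset S$ be an embedded arc that agrees with $b$ in the collars, and write $n'=\varphi(\mu_1)$. Suppose that $1\le m\le n'$ and
$$\Psi^j(a)\cap a=\varnothing\qquad\text{for }0<j<m. \tag{$*$}$$
For small $\varepsilon>0$, the rectangle
$$R=\{\Phi_r(x):x\in a,\ -\varepsilon\le r\le m-1+\varepsilon\}$$
is embedded. It meets each of $T_1$ and $T_2$ in a subarc of a meridian. Thicken $R$ within the levels of $\theta$, and let
$$H=\nu(J_1)\cup\nu(R)\cup\nu(J_2).$$
This is a genus two handlebody.

Let $E\subset H$ be the disk formed from $R$ and the two meridian disks that it abuts. Cutting $H$ along $E$ gives a solid torus. Define $K(a)$ to be its core.

The curve $\omega=\partial E$ runs along one of $\mu_1,\mu_2$ positively and along the other negatively. So $K(a)$ is an oriented band sum of $J_1$ and $J_2$, and represents $[J_1]+[J_2]$. Shrinking $R$ is an isotopy, so $K(a)$ does not depend on $m$.

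Let $W$ be the exterior of $H$. The exterior $M$ of $K(a)$ is $W$ with a $2$-handle attached along $\omega$. Since $\varphi(\omega)=0$, the class $\varphi$ extends to a primitive class on $M$.

**Lemma 2.2.** *Under $(*)$, the knot $K(a)$ has order $n'$. It has a rational Seifert surface $F\supset S\cap W$ with*
$$\chi(F)=\chi(S)+2m-n'.$$

*Proof.* The surface $S\cap W$ is $S$ cut along the $m$ arcs $a,\Psi a,\dots,\Psi^{m-1}a$. Its Euler characteristic is $\chi(S)+m$.

Its boundary meets $\omega$ in $n'-m$ points on $T_1$, all of one sign, and in $n'-m$ points on $T_2$, all of the other sign. Join these in pairs by disjoint parallel arcs of $E$, and thicken the arcs to bands in the $2$-handle. This gives an oriented surface $F$ dual to $\varphi$, with the stated Euler characteristic.

Parallel copies of $\mu_1$ and $\mu_2$ away from $R$ are meridians of $K(a)$. Every component of $\partial F$ crosses at least one of them, and all crossings are positive. So the boundary curves are essential and coherently oriented.

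Every component of $F$ has boundary, and so represents a positive multiple of the generator of $H_2(M,\partial M)\cong\mathbb Z$. Since $\varphi$ is primitive, $F$ is connected. The order of $K(a)$ is $\varphi(\mu_1)=n'$. ∎

**Proposition 2.3.** *The knot $K(b)\subset L$ is Floer simple, and hence a genus minimizer. If $\delta=1$, it is fibered.*

*Proof.* Up to isotopy, the disk $E$ for the arc $b$ depends only on $b$ and the direction of the flow. These lie in $B\times S^1$ and do not depend on how $T_3$ is filled. So the three knots $K(b)$ in $L_0$, $L_1$ and $L$ are obtained by three fillings of one manifold. The filling slopes are pairwise at distance one.

In $L_0$ and $L_1$, apply Lemma 2.2 with $m=1$. Since $S$ is an annulus, we get $-\chi(F)=n'-2<n'$. By Theorem 1.4, both knots are Floer simple. The exact triangle now gives
$$\operatorname{rank}\widehat{HFK}(L,K(b))\le q+(p-q)=p .$$
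So $K(b)\subset L$ is Floer simple, and it is a genus minimizer by Theorem 1.4.

If $\delta=1$, the knot generates $H_1(L)$, so its exterior is irreducible with first homology $\mathbb Z$. The Alexander grading then determines the relative $\mathrm{Spin}^c$ structure. There is one generator in each $\mathrm{Spin}^c$ structure of $L$, so each Alexander grading has rank at most one. The knot is therefore fibered. ∎

## 3. The Alexander polynomial of a band sum

From now on we work in $L$. Write $\langle\cdot,\cdot\rangle$ for algebraic intersection number in $S$. For $0<j<n$ the arcs $\Psi^ja$ and $a$ have distinct endpoints, so $\langle\Psi^ja,a\rangle$ is defined.

**Lemma 3.1.** *Suppose that $a$ satisfies $(*)$ with $m<n$. The exterior $M$ of $K(a)$ has $\tau(M)=w_a(t)\,\tau(Y)$ up to $\pm t^j$, where $w_a$ is a rational function whose expansion at $0$ is*
$$w_a(t)=\sum_{j=m}^{n-1}\langle\Psi^ja,a\rangle\,t^j+O(t^n).$$
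*If $\langle\Psi^ma,a\rangle\ne0$, then $\deg w_a=n-2m$.*

*Proof.* Shrinking $R$ to $a$ identifies $W$ with the exterior of $a$ in $Y$. So $Y$ is $W$ with a $2$-handle attached along a meridian $e$ of $a$.

Use coefficients in $\mathbb Q(t)$, twisted by $\varphi$. Since $Y$ fibers, it is acyclic. Hence $H_1(W;\mathbb Q(t))$ is one-dimensional and is spanned by $e$. Write $[\omega]=w_a[e]$.

The chain complexes of $M$ and $Y$ differ only in the boundary of one $2$-cell. These two boundaries are $\omega$ and $e$, and $\omega-w_ae$ is a boundary in $W$. So $\tau(M)=w_a\tau(Y)$.

To compute $w_a$, pass to the infinite cyclic cover of $Y$. The function $\theta$ lifts to a real height function. Let $a_j$ be the lift of $a$ at height $j$. Up to sign, the coefficient of $t^j$ in the expansion of $w_a$ at $0$ is the intersection number of $a_j$ with the infinite cylinder swept out by flowing a lift of $\omega$ upward. Flowing downward gives the expansion at $\infty$.

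We choose the lift of $\omega$ that consists of:

- the arc $\omega'=\Phi_{m-1+\varepsilon}(a_0)$;
- the arc $\omega''=\Phi_{-\varepsilon}(a_n)$;
- two flow segments in the boundary joining their endpoints.

The orbits containing the two segments meet $a_j$ only when $n$ divides $j$. They do not affect the coefficients considered below.

Flow upward. Below height $n$, only $\omega'$ contributes. At height $j$ with $m\le j<n$, it meets $a_j$ algebraically $\langle\Psi^ja,a\rangle$ times. This gives the stated expansion.

Now flow downward. By $(*)$, the arc $\omega'$ meets no $a_j$ with $j>0$, and $\omega''$ meets no $a_j$ with $j>n-m$. At height $n-m>0$, the arc $\omega''$ meets $a_{n-m}$ algebraically $\pm\langle\Psi^ma,a\rangle$ times. If this number is nonzero, then $w_a$ has order $m$ at $0$ and degree $n-m$ at $\infty$. ∎

For the rest of the paper assume that $X\le d$. Since $X\ge1$ and $d\le N/2$, we have
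$$N\ge2,\qquad 1\le X\le d<N<n .$$

**Proposition 3.2.** *The minimal rational genus in the class $[J_1]+[J_2]\in H_1(L)$ is $(n+N-2X)/2n$.*

*Proof.* By Lemma 2.1, the arc $b$ satisfies $(*)$ with $m=X$, and $\langle\Psi^Xb,b\rangle\ne0$. Lemma 2.2 gives a surface for $K(b)$ with $-\chi=n+N-2X$. Lemma 3.1 gives
$$\deg\tau(M)=\deg\tau(Y)+n-2X=N+n-2X .$$
So this surface has minimal genus. By Proposition 2.3, $K(b)$ is a genus minimizer. ∎

## 4. Twisting the band: a proof of Theorem 1.2

**Lemma 4.1.** *There is a simple closed curve $\gamma\subset S$, disjoint from the collars, such that:*

1. *$\gamma$ meets $b$ once, and $\Psi^j\gamma\cap b=\varnothing$ unless $N$ divides $j$;*
2. *$\Psi^j\gamma\cap\gamma=\varnothing$ for $0<j<d$;*
3. *$\langle\Psi^d\gamma,\gamma\rangle\ne0$.*

*Proof.* Let $S^\circ$ be the part of $S$ outside the collars. There $\Psi$ has order $2N$, and the quotient is an annulus $\mathbb A$ with one cone point of order two.

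The involution $\Psi^N$ has $N$ fixed points. The quotient $\mathbb A'=S^\circ/\Psi^N$ is the connected $N$-fold cyclic cover of the annulus $\mathbb A$. Since $\varphi(s_1)=n$, going once around $\mathbb A$ corresponds to the deck transformation $\Psi^{\pm n}$.

Choose a core circle of $\mathbb A$ that passes through the cone point and crosses the image of $b$ once. Its preimage in $\mathbb A'$ is a circle, divided by the branch points into $N$ arcs. The map $\Psi$ permutes these arcs cyclically, and adjacent arcs differ by $\Psi^{\pm n}$. Exactly one of them meets the image of $b$. Let $\gamma$ be its preimage in $S^\circ$.

Statement (1) is immediate. The curve $\Psi^j\gamma$ meets $\gamma$ only if $j\equiv0$ or $\pm n\pmod N$, which gives (2).

The arcs underlying $\gamma$ and $\Psi^d\gamma$ are adjacent. If $N\ge3$ they share one endpoint, so the two curves cross exactly once.

If $N=2$, then $n$ is odd, so $S^\circ$ has two boundary components and genus one. Cap them off to get a torus. This torus is a double cover of a sphere, branched at the two original branch points and at the centers of the two caps. The two arcs form an equator separating the caps. So $\gamma$ and $\Psi\gamma$ meet twice and cut the torus into two squares. There are no bigons, and curves in minimal position on a torus meet with constant sign. Their intersection number is $\pm2$. ∎

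Let $b_k$ be the image of $b$ under the $k$-th power of the Dehn twist along $\gamma$, and define
$$K_k=K(b_k).$$

*Proof of Theorem 1.2.* **(1)** The arc $b_k$ lies in a small neighborhood of $b\cup\gamma$. By Lemmas 2.1 and 4.1, this set is disjoint from its images under $\Psi^j$ for $0<j<X$. So $b_k$ satisfies $(*)$ with $m=X$.

By Lemma 2.2, the knot $K_k$ has order $n$ and bounds a surface with $-\chi=n+N-2X$. It represents $[J_1]+[J_2]$, so it is a genus minimizer by Proposition 3.2.

**(2)** Apply Lemma 3.1 to $b_k$. The series $w_{b_k}$ has no terms of degree below $X$. Since $d<n$, its coefficient of $t^d$ is
$$c_k=\langle\Psi^db_k,b_k\rangle=\langle\Psi^db,b\rangle+k^2\langle\Psi^d\gamma,\gamma\rangle .$$
The cross terms vanish by Lemma 4.1(1). By Lemma 4.1(3), $|c_k|\to\infty$ as $|k|\to\infty$.

When $c_k\ne0$, it is among the first $d-X+1$ coefficients of $w_{b_k}$, counted from the lowest nonzero term. Up to sign, this finite list is unchanged by multiplication by $\pm t^j$. The factor $\tau(Y)$ does not depend on $k$, so the list is determined by the Alexander polynomial of $K_k$. Hence each polynomial occurs only finitely often.

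**(3)** Suppose that $X=d$. For large $|k|$, the lowest coefficient of $w_{b_k}$ is $c_k\ne\pm1$. The lowest coefficient of $\tau(Y)$ is $\pm1$. So the Alexander polynomial of $K_k$ is not monic, and $K_k$ is not fibered.

Now suppose that $X<d$ and $\delta=1$. By Proposition 2.3, $K_0$ is fibered. Let $R$ and $F$ be its rectangle and surface for $m=X$. The surface $F$ has minimal genus, so it is a fiber.

For small $\eta>0$, consider
$$A=\{\Phi_r(x):x\in\gamma,\ -1+\eta\le r\le X-\eta\}.$$
Lemma 4.1(2) applies to every $j$ with $0<j\le X$, so $A$ is an embedded annulus. Since $X<N$, Lemma 4.1(1) shows that $A$ meets $R$ only in the flow segment of $R$ through $\gamma\cap b$.

The same statement shows that $\Psi^{-1}\gamma$ and $\Psi^X\gamma$ miss the arcs $b,\dots,\Psi^{X-1}b$. So these two curves lie in $S\cap W\subset F$. The components of $\partial A$ are small push-offs of them, to opposite sides of $F$. We may therefore take them to lie on two distinct fibers of the exterior of $K_0$. The framing from $A$ agrees with the framing from these fibers.

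Perform $1/k$ surgery on one component of $\partial A$ and $-1/k$ surgery on the other, using this framing. We describe the result in two ways.

First, these surgeries are the annulus twist along $A$. They return $Y$, by a homeomorphism that is the identity near $\partial Y$. On each level of $A$ it acts as the $k$-th power of a Dehn twist along $\Phi_r(\gamma)$. For the appropriate order of the two components, it carries $R$ to the rectangle swept out by $b_k$. So the surgeries turn the exterior of $K_0$ into the exterior of $K_k$.

Second, each is a $\pm1/k$ surgery on a curve in a fiber, with the fiber framing. Such a surgery preserves the fibration and changes the monodromy by a power of a Dehn twist. Hence $K_k$ is fibered. ∎

## 5. The four families

We need to know the boundary slope of the surfaces. Take the longitude $\lambda_1=h$ of $J_1$. Take a longitude $\lambda_2=(\ell',q')$ of $J_2$ with $\ell q'-q\ell'=1$. These are oriented along $J_1$ and $J_2$.

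A longitude $\lambda$ of $K_k$ is homologous in $Y$ to $\lambda_1+\lambda_2$ plus a sum of meridians. Therefore
$$\varphi(\lambda)\equiv 2N+\varphi(\lambda_2)\pmod n. \tag{5.1}$$
A rational Seifert surface has $\gcd(n,\varphi(\lambda))$ boundary components. When $\delta=1$ its boundary is connected, and Theorem 1.2 gives the minimal genus as
$$2g-1=p+N-2X .$$

*Proof of Theorem 1.1.* In each case we compute $X$ and $d$ and apply Theorem 1.2.

**(1)** Here $\ell=2n-1$, $\delta=n$ and $N=2$, so $d=1$. The lattice point $(1,(n-1)/4)$ lies in $C$ and has $\varphi=1$. So $X=1$, and the minimal surfaces have $\chi=-n$.

Since $\ell\lambda_2=\ell'\mu_2+h$, we have $\ell\varphi(\lambda_2)\equiv4\pmod n$. Also $\ell\equiv-1\pmod n$, so $\varphi(\lambda_2)\equiv-4$. By (5.1), $\varphi(\lambda)\equiv0\pmod n$. The surfaces therefore have $n$ boundary components and genus one.

**(2)** Here $\ell=2u$ and $\ell+1$ divides $2p-1$. So $\delta=1$, $N=2u+1$ and $d=u$. Consecutive vectors in the list
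$$(0,1),\quad \big(1,\tfrac{u-3}{2}\big),\quad(\ell,q)$$
have determinant $-1$. They divide $C$ into cones spanned by bases of $\mathbb Z^2$, so $\varphi$ attains its minimum on the list. Its values there are $4u+2$, $u$ and $p$. Thus $X=u=d$ and $2g-1=p+1$.

**(3)** Here $\ell=12u+4$ and $p=2u(\ell+1)-(6u+2)$. So $\delta=1$, $N=12u+5$ and $d=6u+2$. Consecutive vectors in the list
$$(0,1),\quad(1,u),\quad(2,2u-1),\quad(3,3u-2),\quad(\ell,q)$$
have determinant $-1$. The values of $\varphi$ on them are
$$24u+10,\quad 18u+7,\quad 12u+4,\quad 6u+1,\quad p .$$
Thus $X=6u+1<d$ and $2g-1=p+3$.

**(4)** Here $\ell=43u-10$ and $43p=2(\ell+1)^2-\ell$. So $\delta=1$ and $N=43u-9$. Since $p=2uN-(19u-4)$, we have $d=19u-4$.

The vectors $v=(3,3u-2)$ and $v'=(13,13u-9)$ form a basis of $\mathbb Z^2$, with
$$\varphi(v)=14u-3,\qquad\varphi(v')=32u-7 .$$
The point $\alpha v+\beta v'$ lies in $C$ exactly when
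$$3\alpha+13\beta\ge0\quad\text{and}\quad(4u-1)\alpha+(3u-1)\beta\ge0 .$$
Consider a nonzero lattice point of $C$.

- If $\beta=0$, then $\alpha\ge1$, so $\varphi\ge\varphi(v)$.
- If $\beta\ge1$, then $\alpha>-\beta$, so $\varphi>(18u-4)\beta>\varphi(v)$.
- If $\beta\le-1$, then $\alpha\ge4|\beta|+1$, so $\varphi\ge\varphi(v)+(24u-5)|\beta|>\varphi(v)$.

Thus $X=14u-3<d$ and $2g-1=p+15u-3$. A direct comparison gives $(15u-3)^2<4p$.

Finally, take $\lambda_2=3v-4v'=(-43,\,30-43u)$, which satisfies $\ell q'-q\ell'=1$. Then $\varphi(\lambda_2)=19-86u=1-2N$. By (5.1), each $K_k$ has a longitude $\lambda$ with $\varphi(\lambda)=1$. The exterior has first homology $\mathbb Z$, so surgery along $\lambda$ gives an integer homology sphere. ∎

## References

[Ba] K. L. Baker, *Small genus knots in lens spaces have small bridge number*, Algebr. Geom. Topol. 6 (2006).

[BBL] K. L. Baker, D. Buck, A. G. Lecuona, *Some knots in $S^1\times S^2$ with lens space surgeries*, arXiv:1302.7011.

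[Be] J. Berge, *Some knots with surgeries yielding lens spaces*, arXiv:1802.09722.

[BIRS] D. Buck, K. Ishihara, M. Rathbun, K. Shimokawa, *Band surgeries and crossing changes between fibered links*, J. Lond. Math. Soc. 94 (2016).

[BS] J. A. Baldwin, S. Sivek, *Fixed points of spherical L-space braids*, arXiv:2612.25032.

[GLL] J. E. Greene, S. Liang, J. Luecke, *Genus zero simple knots*, arXiv:2611.13440.

[GN] J. E. Greene, Y. Ni, *Non-simple genus minimizers in lens spaces*, arXiv:1305.0517.

[Gr] J. E. Greene, *The lens space realization problem*, Ann. of Math. 177 (2013).

[GW] J. E. Grigsby, S. M. Wehrli, *On the colored Jones polynomial, sutured Floer homology, and knot Floer homology*, Adv. Math. 223 (2010).

[He] M. Hedden, *On Floer homology and the Berge conjecture on knots admitting lens space surgeries*, Trans. Amer. Math. Soc. 363 (2011).

[Ju] A. Juhász, *Floer homology and surface decompositions*, Geom. Topol. 12 (2008).

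[LMP] T. Li, Y. Moriah, T. Pinsky, *Tunnel number one knots satisfy the Berge conjecture*, arXiv:1701.01421.

[Mc] C. T. McMullen, *The Alexander polynomial of a 3-manifold and the Thurston norm on cohomology*, Ann. Sci. École Norm. Sup. 35 (2002).

[Ni] Y. Ni, *Knot Floer homology detects fibred knots*, Invent. Math. 170 (2007).

[NW] Y. Ni, Z. Wu, *Heegaard Floer correction terms and rational genus bounds*, Adv. Math. 267 (2014).

[Os] J. K. Osoinach, *Manifolds obtained by surgery on an infinite number of knots in $S^3$*, Topology 45 (2006).

[OS] P. Ozsváth, Z. Szabó, *Holomorphic disks and knot invariants*, Adv. Math. 186 (2004).

[Ra] J. Rasmussen, *Lens space surgeries and L-space homology spheres*, arXiv:0710.2531.

[SS] M. Schmalian, S. Sivek, *Lens space surgeries on knots of small genus*, arXiv:2609.39260.
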